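\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage{babel,mathrsfs,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ELL}{\mathrm{L}^{2}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\kH}{\kappa_{\mathrm{H}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\cp}{\complement}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CP}{C_{\mathrm{P}}}

\begin{document}

\title{Optimal lifts of Markov chains: Cheeger's bound, attained and missed}
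\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how fast a reversible Markov chain on a general state space can be made to converge by nonreversible lifting. The best relaxation time is, up to universal constants, the reciprocal of a Hilbert-valued version of the conductance. The best polynomial rate is determined by the weak conductance alone, and one extra bit of state suffices to attain it. As applications, we show that random walk Metropolis admits a full square-root acceleration for every smooth log-concave target, and that there are chains for which Cheeger's bound allows such an acceleration although no lift gains more than a constant factor.
\end{abstract}

\tableofcontents

\section{Introduction}

Cheeger's inequalities place the spectral gap of a reversible Markov chain between the conductance and its square. Andrieu, Lee, Power and Wang \cite{ALPW22} extended them to chains with no spectral gap. Their \emph{weak conductance} confines the optimal weak Poincar\'e inequality (WPI), and with it the subgeometric rate of convergence, between the same two powers. Both ends occur: chains which are slow because they stick lie at the linear end, and chains which are slow because they diffuse lie at the quadratic end. The same work shows that WPIs can fail altogether to detect the convergence of a nonreversible chain.

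In Markov chain Monte Carlo, the usual remedy for diffusive behaviour is \emph{lifting} \cite{DHN,CLP}. One adds a velocity or a memory to the state, and reorganizes the moves of the chain without changing how often each is made. No lift can beat the conductance, so the most one can hope for is to remove the square from Cheeger's inequality. This hope has been confirmed in particular settings. For log-concave targets it holds for kinetic processes in continuous time \cite{CLW,LW,EL}; see \cite{BR,Flow} for recent work on Metropolis-adjusted chains. For certain heavy-tailed targets, persistent motion doubles the polynomial rate \cite{RR,LZL}.

Much less is known about what lifting can achieve for an arbitrary chain. The closest result is that of Chen, Lov\'asz and Pak \cite{CLP} for finite chains. They show that the best mixing time from the worst starting point is given by a multicommodity flow problem, whose value exceeds the inverse conductance by a factor of order at most $\log(1/\min_x\mu(x))$; see also \cite{JSS,AST}. For a local chain on $\R^d$ this mixing time is infinite. On general state spaces, and for the $\ELL$ notions of convergence which remain meaningful there, we know only of general lower bounds \cite{RS,EL,EL26}.

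We give matching upper and lower bounds, with constants which depend neither on the chain nor on the state space. The answer has two parts. In the tails, Cheeger's bound is \emph{always} attained: a polynomial rate can be achieved by a lift if and only if the weak conductance permits it. In the bulk, Cheeger's bound can be wrong by a full square, and the correct quantity is a conductance defined through Hilbert-valued functions.

Several of our tools are borrowed. Attaching directed paths to a chain is the idea of \cite{CLP}, and routing an expander through a graph is that of Arora, Rao and Vazirani \cite{ARV}; expanders were used in \cite{JSS} to reduce the size of lifts. Other debts are indicated where they arise. Our theorems concern what lifts can do. The lifts are built from global information about the chain, and we do not claim that they can be simulated cheaply.

\subsection{A roadmap}

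\begin{itemize}
\item Section~\ref{sec:fund} defines lifts and the two conductances, states the main results (Theorems~\ref{thm:relax} and~\ref{thm:rates}, Corollary~\ref{cor:poly}), and proves the lower bounds.
\item Section~\ref{sec:flows} converts bounds on the conductances into flows: a multicommodity flow on a large set (Subsection~\ref{subsec:core}), and a single current which drains its complement (Subsection~\ref{subsec:tails}).
\item Section~\ref{sec:lift} assembles these flows into a lift and proves a many-step substitute for the WPI.
\item Section~\ref{sec:examples} finds the optimal speed for lifts of random walk Metropolis (RWM), for log-concave and for heavy-tailed targets, and exhibits a chain which cannot be accelerated.
\item The Appendix collects four auxiliary lemmas.
\end{itemize}

\subsection{Notation}

Throughout, $(\E,\mathscr E)$ is a standard Borel space, $\mu$ is a probability measure on it which is not a point mass, and $P$ is a $\mu$-reversible Markov kernel.
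\begin{itemize}
\item $Q:=\mu\otimes P$ is the ergodic flow of $P$, a symmetric probability measure on $\E^2$. For a measure $\nu$ on $\E$, $\Delta\nu$ is its image under $x\mapsto(x,x)$.
\item $P$ is \emph{lazy} if $P(x,\{x\})\ge1/2$ for all $x$. Then $\Delta\mu\le2Q$.
\item $\ELL_0(\mu)$ consists of the centred square-integrable functions, and $\|f\|_\osc:=\operatorname{ess\,sup}f-\operatorname{ess\,inf}f$. For $F:\E\to\R^m$, $\var(F):=\mu(|F-\mu(F)|^2)$. We put $\mu_C:=\mu(\cdot\cap C)/\mu(C)$.
\item $\mathcal E(P,f):=\frac12\int\{f(x)-f(y)\}^2\,\dif Q$, and $\Gap(P):=\inf_f\mathcal E(P,f)/\var(f)$.
\item For a measure $\Pi$ on paths $\mathbf x=(x_0,\dots,x_T)$, $\Pi_t$ and $\Pi_{t,t'}$ are the images of $\Pi$ under $x_t$ and $(x_t,x_{t'})$.
\item $c$ and $K$ are positive universal constants, which may change between occurrences, and $A\asymp B$ means $cB\le A\le KB$. The constants implicit in $\mathcal O$ and $\Omega$ may depend on the chain. We take $\inf\emptyset=\infty$.
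\end{itemize}

\section{Fundamentals}\label{sec:fund}

\subsection{Definitions and basic properties}

\begin{defn}[\cite{CLP}]
A \emph{lift} of $P$ consists of a standard Borel probability space $(\hat\E,\hat\mu)$, a $\hat\mu$-invariant Markov kernel $\hat P$, and a measurable map $\varpi:\hat\E\to\E$, such that the image of $\hat\mu\otimes\hat P$ under $(z,z')\mapsto(\varpi(z),\varpi(z'))$ is $Q$.

We call it a \emph{two-copy lift} if $\hat\E=\E\times\{-1,1\}$, $\varpi(x,s)=x$, $\hat\mu$ is the product of $\mu$ and the uniform law, and $\hat\mu\otimes\hat P$ is invariant under $((x,s),(y,s'))\mapsto((y,-s'),(x,-s))$.
\end{defn}

Two-copy lifts are the skew-reversible chains of \cite{DHN,TCV,AL}. We measure convergence on the whole lifted space, by
\begin{align*}
\trel(\hat P)&:=\inf\big\{n\in\mathbb N:\|\hat P^nf\|_2\le\tfrac12\|f\|_2\text{ for all }f\in\ELL_0(\hat\mu)\big\},\\
\gamma(\hat P,n)&:=\sup\big\{\|\hat P^nf\|_2^2:f\in\ELL_0(\hat\mu),\ \|f\|_\osc\le1\big\}.
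\end{align*}
The second quantity is the one which WPIs are designed to control.

\begin{defn}
For $u\ge0$, the \emph{weak conductance} \cite[Section~4.1]{ALPW22} is
\[
\kappa(u):=\inf\left\{\frac{Q(A\times A^\cp)}{\mu(A)\mu(A^\cp)}:\mu(A)\mu(A^\cp)>u\right\}.
\]
Call $(F,\rho)$ \emph{admissible} if $F:\E\to\R^m$ is measurable for some $m$, $\rho$ is a measurable pseudometric on $\E$, and
\[
|F(x)-F(y)|^2\le\rho(x,y)\wedge1,\qquad x,y\in\E.
\]
The \emph{Hilbertian conductance} is
\[
\kH(u):=\inf\left\{\frac{Q(\rho)}{2\,\var(F)}:(F,\rho)\text{ admissible},\ \var(F)>u\right\}.
\]
\end{defn}

Both functions are nondecreasing. Taking $F=\one_A$ and $\rho(x,y)=|\one_A(x)-\one_A(y)|$ shows that $\kH\le\kappa$. Also $Q(\rho)\ge2\sum_i\mathcal E(P,F_i)$. Together with Cheeger's inequality \cite{LS}, this gives
\begin{equation}\label{eq:sandwich}
\kappa(0)^2/8\le\Gap(P)\le\kH(0)\le\kappa(0).
\end{equation}
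If $P$ is lazy then $\kappa(0)\le1$.

\subsection{The optimal speed of a lift}

\begin{thm}\label{thm:relax}
If $P$ is lazy, then
\[
\frac1{2\kH(0)}\le\inf\big\{\trel(\hat P):\hat P\text{ a lift of }P\big\}\le\frac K{\kH(0)}.
\]
\end{thm}

\begin{thm}\label{thm:rates}
Let $P$ be lazy, and put $\lambda_1:=1\wedge\kH(1/1600)$ and $\lambda_2:=1\wedge\kappa(1/200)^2$.
\begin{enumerate}
\item[(a)] Every lift satisfies, for all $n\in\mathbb N$ and $u>0$,
\[
\gamma(\hat P,n)\ge\frac u7\big(1-n\kH(u)\big)_+^2\ge\frac u7\big(1-n\kappa(u)\big)_+^2.
\]
\item[(b)] Let $i\in\{1,2\}$ and $\lambda_i>0$. There is a lift, which is a two-copy lift if $i=2$, such that $\trel(\hat P)\le K/\{\kappa(0)\wedge\lambda_i\}$ and, for every $r\in(0,1]$,
\begin{equation}\label{eq:rate}
\gamma(\hat P,n)\le r\qquad\text{whenever}\qquad n\ge K\int_{r/K}^1\frac{\dif v}{v\,\{\kappa(v)\wedge\lambda_i\}}.
\end{equation}
\end{enumerate}
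\end{thm}

\begin{cor}\label{cor:poly}
Let $P$ be lazy and $a>0$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\kappa(u)\in\Omega(u^{1/a})$ as $u\downarrow0$;
\item[(ii)] some lift satisfies $\gamma(\hat P,n)\in\mathcal O(n^{-a})$;
\item[(iii)] some two-copy lift satisfies $\gamma(\hat P,n)\in\mathcal O(n^{-a})$.
\end{enumerate}
\end{cor}

The proofs are completed in Subsection~\ref{subsec:proofs}.

\begin{rem}
For $P$ itself, the weak Cheeger inequality of \cite{ALPW22} leads to the integral in \eqref{eq:rate} with $\kappa(v)^2$ in the denominator. Under (i) it gives only $n^{-a/2}$, and this can be the true order (Proposition~\ref{prop:heavy}). Corollary~\ref{cor:poly} shows that the loss is due entirely to reversibility.
\end{rem}

\begin{rem}
For arbitrary rates, Theorem~\ref{thm:rates} places the optimal time to reach accuracy $r$ between $c/\kH(Kr)$ and $K\log(K/r)/\{1\wedge\kH(r/K)\}$. We do not remove this logarithm in general. Some holding assumption is needed for the upper bounds, since every lift of a periodic chain is periodic. Passing from $P$ to $(\mathrm{Id}+P)/2$ only halves $\kappa$.
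\end{rem}

\subsection{Lower bounds for all lifts}

The next result does not use laziness. For indicator functions it is the conductance argument of \cite{CLP}.

\begin{prop}\label{prop:lower}
Every lift satisfies $\trel(\hat P)\ge1/\{2\kH(0)\}$ and the inequality of Theorem~\ref{thm:rates}(a).
\end{prop}

\begin{proof}
Let $(F,\rho)$ be admissible with $\var(F)>0$. Put $q:=Q(\rho)/\{2\var(F)\}$ and $\bar F:=F\circ\varpi-\mu(F)$. If $(Z_k)$ is the stationary lifted chain, each pair $(\varpi(Z_{k-1}),\varpi(Z_k))$ has law $Q$. The triangle inequality for $\rho$ therefore gives
\[
2\var(F)-2\langle\bar F,\hat P^n\bar F\rangle=\Ebb|\bar F(Z_0)-\bar F(Z_n)|^2\le nQ(\rho).
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:lower}
\|\hat P^n\bar F\|_2^2\ge(1-nq)_+^2\,\|\bar F\|_2^2 .
\end{equation}
Some nonzero coordinate of $\bar F$ satisfies the same inequality. Hence $\hat P^n$ has norm at least $1-n\kH(0)$ on $\ELL_0(\hat\mu)$, which is the first claim.

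For the second we use the usual proof of the little Grothendieck inequality. Let $G$ be standard Gaussian in $\R^m$ and $f_G:=|\bar F|\operatorname{sign}\langle G,\bar F\rangle$. Then $\|f_G\|_\osc\le2$ and $\Ebb[f_G\,G]=\sqrt{2/\pi}\,\bar F$. Bessel's inequality, applied pointwise, gives
\[
\|\hat P^n\bar F\|_2^2\le\frac\pi2\,\Ebb\big\|\hat P^nf_G-\hat\mu(f_G)\big\|_2^2\le7\gamma(\hat P,n).
\]
Combine this with \eqref{eq:lower} and optimize over pairs with $\var(F)>u$.
\end{proof}

\section{Establishing flows}\label{sec:flows}

In this section and the next, $P$ is lazy.

\subsection{Cheeger meets Hilbert}\label{subsec:core}

We look for a large set and a family of paths, fitting inside the capacities $Q$, whose endpoints satisfy a Poincar\'e inequality on that set.

\begin{defn}
A \emph{core} $(C,T,\Pi,\lambda)$ consists of a set $C\in\mathscr E$, an integer $T\ge1$, a measure $\Pi$ on $C\times\E^{T-1}\times C$ invariant under reversal of paths, and a number $\lambda\in(0,1/T]$, such that
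\begin{gather}
\mu(C^\cp)\le\frac1{100},\qquad\frac1T\sum_{t=1}^T\Pi_{t-1,t}\le Q,\qquad\Pi_0\le\mu,\label{eq:capacity}\\
\lambda\int_C\{f-\mu_C(f)\}^2\,\dif\mu\le\frac1T\int\{f(x_0)-f(x_T)\}^2\,\dif\Pi,\qquad f\in\ELL(\mu).\label{eq:corePI}
\end{gather}
\end{defn}

\begin{prop}\label{prop:core}
If $\lambda_1>0$, there is a core with $\lambda\ge c\lambda_1$. If $\lambda_2>0$, there is a core with $T=1$ and $\lambda=\lambda_2/64$.
\end{prop}

The main step is the following duality statement, which produces an expander flow in the sense of \cite{ARV} on a general space.

\begin{lem}\label{lem:duality}
Let $T\in\mathbb N$ satisfy $T>1600/\kH(1/1600)$. There is a reversal-invariant measure $\Pi$ on $\E^{T+1}$ with $T^{-1}\sum_t\Pi_{t-1,t}\le Q$ and $\Pi_0\le\mu$, such that for all measurable $f:\E\to[0,1]$,
\begin{equation}\label{eq:weakflow}
\int\{f(x_0)-f(x_T)\}^2\,\dif\Pi\ge\frac1{24}\Big(\var(f)-\frac1{400}\Big).
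\end{equation}
\end{lem}

\begin{proof}
Identify $\E$ with a Borel subset of $\mathsf X:=[0,1]$. Let $\mathcal P$ be the set of measures on $\mathsf X^{T+1}$ with $T^{-1}\sum_t\Pi_{t-1,t}\le Q$, $\Pi_0\le\mu$ and $\Pi_T\le\mu$. It is convex and weakly compact, and its elements are carried by $\E^{T+1}$. It suffices to find $\Pi\in\mathcal P$ satisfying \eqref{eq:weakflow} for continuous $f:\mathsf X\to[0,1]$. Indeed, both sides of \eqref{eq:weakflow} are continuous in $f\in\ELL(\mu)$, and we may average $\Pi$ with its reversal.

\emph{Step 1: separation.} Suppose that there is no such $\Pi$. By compactness, finitely many continuous $f_1,\dots,f_m$ already rule out every $\Pi\in\mathcal P$. As $\Pi$ varies, the vector of differences between the two sides of \eqref{eq:weakflow} ranges over a compact convex subset of $\R^m$ which misses the nonnegative orthant. Separating the two sets gives a probability vector $(p_i)$ such that $F:=(\sqrt{p_i}f_i)_{i\le m}$ satisfies
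\begin{equation}\label{eq:separate}
\max_{\Pi\in\mathcal P}\int|F(x_0)-F(x_T)|^2\,\dif\Pi<\frac1{24}\Big(\var(F)-\frac1{400}\Big).
\end{equation}
In particular $\var(F)>1/400$. Note that $|F(x)-F(y)|\le1$.

\emph{Step 2: dual weights.} For continuous $\phi$ on $\mathsf X^{T+1}$, let $N(\phi)$ be the infimum of $Q(w)+\mu(\zeta_0)+\mu(\zeta_T)$ over continuous $w,\zeta_0,\zeta_T\ge0$ with
\begin{equation}\label{eq:dominate}
\phi(\mathbf x)\le\frac1T\sum_{t=1}^Tw(x_{t-1},x_t)+\zeta_0(x_0)+\zeta_T(x_T)\qquad\text{for all }\mathbf x.
\end{equation}
The functional $N$ is finite and sublinear. Fix $\phi(\mathbf x):=|F(x_0)-F(x_T)|^2$. By Hahn--Banach, some linear functional dominated by $N$ agrees with it at $\phi$. This functional is positive, since $N$ vanishes on nonpositive functions. It is thus a measure, and domination by $N$ puts it in $\mathcal P$. By \eqref{eq:separate}, we can satisfy \eqref{eq:dominate} with
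\[
Q(w)+\mu(\zeta_0)+\mu(\zeta_T)<\var(F)/24.
\]

\emph{Step 3: a metric.} Give the step $(x,y)$ the length $\{1+w(x,y)+w(y,x)\}/T$, and let $\rho$ be the resulting shortest-path distance on $\mathsf X$, with $\rho(x,x)=0$. Then $Q(\rho)\le2/T$. Put $\zeta(x):=\zeta_0(x)+\zeta_T(x)+w(x,x)$. Since $\Delta\mu\le2Q$, we have $\mu(\zeta)\le\var(F)/12$. We claim that
\[
|F(x)-F(y)|^2\le\rho(x,y)+\zeta(x)+\zeta(y).
\]
A path from $x$ to $y$ with more than $T$ steps has length at least $1$. A path with at most $T$ steps can be extended to exactly $T$ steps by holding at $x$, and then \eqref{eq:dominate} applies. This proves the claim.

\emph{Step 4: removing $\zeta$.} Lemma~\ref{lem:minty} gives a map $\tilde F$, with values in the convex hull of $F(\mathsf X)$, such that $|\tilde F(x)-\tilde F(y)|^2\le\rho(x,y)$ and $\mu(|\tilde F-F|^2)\le3\mu(\zeta)\le\var(F)/4$.

To check measurability, let $\rho_+$ be the infimum of lengths over paths with at least one step. It is upper semicontinuous and equals $\rho$ off the diagonal, so $\rho$ is Borel. The function $x\mapsto\Lambda_x(z)$ of Lemma~\ref{lem:minty} is the maximum of a continuous function, coming from $y=x$, and the lower semicontinuous function obtained by replacing $\rho$ with $\rho_+$. It is therefore Borel, and it is continuous in $z$. Its unique minimizer $\tilde F(x)$ over a compact set is then Borel as well.

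Thus $(\tilde F,\rho)$ is admissible, and $\var(\tilde F)\ge\var(F)/4>1/1600$. Hence $\kH(1/1600)\le1600/T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Suppose that $\lambda_1>0$. Take $T:=\lfloor1600/\kH(1/1600)\rfloor+1\le1601/\lambda_1$ and $\Pi$ from Lemma~\ref{lem:duality}. Applying \eqref{eq:weakflow} to indicators shows that $H:=\Pi_{0,T}$ satisfies the hypothesis of Lemma~\ref{lem:prune} with $h=1/96$. Take $C$ from that lemma, restrict $\Pi$ to paths with both endpoints in $C$, and set $\lambda:=h^2/(64T)$. For the second claim, argue in the same way with $T=1$, $\Pi=H=Q$ and $h=1\wedge\kappa(1/200)$.
\end{proof}

\begin{rem}
For lazy simple random walk on a regular graph with $N$ vertices, \cite{ARV} provides a $\mu$-reversible kernel $P'$ with $\Gap(P')\ge c$ such that the demands $c\kappa(0)(\log N)^{-1/2}\,\mu\otimes P'$ can be routed simultaneously within the capacities $Q$. Integrating an admissible $\rho$ along these routes gives $\kH(0)\ge c\kappa(0)/\sqrt{\log N}$. Such a walk thus has a lift with $\trel\le K\sqrt{\log N}/\kappa(0)$.
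\end{rem}

\subsection{Draining the tails}\label{subsec:tails}

Moving mass from $C^\cp$ into $C$ involves only one commodity, so cuts describe it without loss. The point of the next result is that one current works at all scales simultaneously. The variational problem in its proof is the dual form of total variation denoising \cite{Cha}, and is related to Fujishige's minimum-norm base \cite{Fuj}.

\begin{prop}\label{prop:current}
Let $\mu(C^\cp)\le1/100$ and $\lambda\in(0,1]$. There is an antisymmetric measurable $j:\E^2\to[-1,1]$ whose divergence $g(x):=\int j(x,y)P(x,\dif y)$ satisfies, $\mu$-almost everywhere,
\[
0\le g\le\lambda\ \text{ on }C^\cp,\qquad-\lambda\le g\le0\ \text{ on }C,
\]
and such that for every $u\ge0$,
\begin{equation}\label{eq:gtail}
\mu\big(C^\cp\cap\{g<(\kappa(u)\wedge\lambda)/4\}\big)\le2u.
\end{equation}
\end{prop}

\begin{proof}
Put $\varphi:=\lambda\one_{C^\cp}-g$, and choose $j$ to minimize $\|\varphi\|_2^2$ among antisymmetric functions bounded by $1$. A minimizer exists by weak compactness in $\ELL(Q)$. The first-order condition says that, with $\varphi$ held fixed, this $j$ maximizes
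\[
\langle\varphi,g\rangle=\frac12\int\{\varphi(x)-\varphi(y)\}\,j(x,y)\,\dif Q.
\]
Hence $j(x,y)=1$ for $Q$-almost every pair with $\varphi(x)>\varphi(y)$. For $A_t:=\{\varphi>t\}$, antisymmetry then gives
\begin{equation}\label{eq:tight}
Q(A_t\times A_t^\cp)=\int_{A_t}g\,\dif\mu=\int_{A_t}(\lambda\one_{C^\cp}-\varphi)\,\dif\mu.
\end{equation}
For $t=\lambda$ the last integrand is negative, so $\varphi\le\lambda$ almost everywhere. Similarly, $g$ is positive on $\{\varphi<0\}$ but has a nonpositive integral over that set, so $\varphi\ge0$. This proves the bounds on $g$.

Let $\varepsilon:=(\kappa(u)\wedge\lambda)/4$, which we may assume to be positive. The set in \eqref{eq:gtail} is contained in $A:=A_{\lambda-\varepsilon}$. Since $\mu(\varphi)=\lambda\mu(C^\cp)$, Markov's inequality gives $\mu(A)\le1/2$. By \eqref{eq:tight},
\[
Q(A\times A^\cp)\le\varepsilon\mu(A)\le2\varepsilon\mu(A)\mu(A^\cp).
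\]
As $2\varepsilon<\kappa(u)$, this forces $\mu(A)\mu(A^\cp)\le u$, and so $\mu(A)\le2u$.
\end{proof}

\section{From flows to lifts}\label{sec:lift}

Fix a core $(C,T,\Pi,\lambda)$, and take $j$ and $g$ from Proposition~\ref{prop:current}. The lifted chain will move deterministically along paths, so we cannot expect a WPI for $\hat P^*\hat P$; compare \cite[Section~4.2]{ALPW22}. We prove the following instead.

\begin{prop}\label{prop:block}
There is a lift, which is a two-copy lift if $T=1$, with the following property. For every $u\ge0$ with $\kappa(u)>0$, every bounded $f\in\ELL_0(\hat\mu)$ and every $n\ge K/\{\kappa(u)\wedge\lambda\}$,
\[
\|\hat P^nf\|_2^2\le\tfrac14\|f\|_2^2\ \vee\ 96u\|f\|_\infty^2 .
\]
\end{prop}

\subsection{The construction}

Set $\eta:=1/100$. The space $\hat\E$ consists of \emph{base states} $(x,s)\in\E\times\{-1,1\}$ and \emph{path states} $(\mathbf x,t,s)$, with $\mathbf x\in\E^{T+1}$, $1\le t\le T-1$ and $s=\pm1$. They project to $x$ and $x_t$ respectively. We read $(\mathbf x,0,s)$ and $(\mathbf x,T,s)$ as the base states $(x_0,s)$ and $(x_T,s)$. Write $\hat C:=C\times\{-1,1\}$.

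Let $\Pi'$ be $\Pi$ plus the image of $\mu(\cdot\cap C)$ under $x\mapsto(x,\dots,x)$, and put
\[
\theta_s:=2(sg)_++\lambda\one_C .
\]
Define a measure $\hat Q$ on $\hat\E^2$ as the sum, over $s=\pm1$, of three flows.
\begin{enumerate}
\item \emph{Paths.} For $t=1,\dots,T$, the step $(\mathbf x,t-1,s)\to(\mathbf x,t,s)$ carries the flow $\frac\eta{2T}\Pi'(\dif\mathbf x)$.
\item \emph{Switches.} The step $(x,-s)\to(x,s)$ carries the flow $\eta\theta_s(x)\mu(\dif x)$.
\item \emph{Drift.} The step $(x,s)\to(y,s)$ carries the flow $\frac12R+s\eta jQ$. Here $R:=Q-Q_1-Q_2$, where $Q_1$ and $Q_2$ are the projections to $\E^2$ of all path flows and all switches respectively.
\end{enumerate}
Both $Q_1$ and $Q_2$ are symmetric. By \eqref{eq:capacity} and laziness, $Q_1\le\eta(Q+\Delta\mu)\le3\eta Q$. Since $\theta_1+\theta_{-1}=2|g|+2\lambda\one_C\le4$, we also have $Q_2\le8\eta Q$. The drift flow in each copy is therefore at least $Q/3$. In particular it is nonnegative, and each copy has a holding flow of at least $\Delta\mu/6$.

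By construction $\hat Q$ projects to $Q$. Its two marginals agree. Indeed, the path flows are balanced because $\Pi'_0=\Pi'_T$, and $R$ is symmetric. At $(x,s)$ the net outflow of the drift is $2s\eta g\mu$, which equals the net inflow $\eta(\theta_s-\theta_{-s})\mu$ of the switches.

Let $\hat\mu$ be the common marginal, and disintegrate $\hat Q=\hat\mu\otimes\hat P$, choosing $\hat P$ deterministic at path states. This defines a lift.

The function $sg+\theta_{-s}=|g|+\lambda\one_C$ does not depend on $s$, so $\hat\mu$ is the same on the two base copies. The projection of $\hat\mu$ restricted to path states is at most $3\eta\mu$. Hence
\begin{equation}\label{eq:base}
0.485\,\mu\le\hat\mu(\cdot\times\{s\})\le\mu/2,\qquad\hat\mu(\hat C)\ge0.96.
\end{equation}

\begin{rem}
If $T=1$ there are no path states. From $(x,s)$ the chain moves to $(y,s)$, for $y\ne x$, according to $\{1+2s\eta j(x,y)\}P(x,\dif y)$. It switches copy with probability $2\eta\theta_{-s}(x)$, and otherwise holds. Since $j$ is antisymmetric, this is a two-copy lift.
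\end{rem}

\subsection{Dissipation in the core}

For bounded $f$ on $\hat\E$, put
\[
D(f):=\|f\|_2^2-\|\hat Pf\|_2^2=\int\{f(z')-\hat Pf(z)\}^2\,\hat Q(\dif z,\dif z').
\]
Suppose that $M$ is a measure on triples $(z,z',z'')$ whose $(z,z')$ and $(z,z'')$ marginals are both at most $\hat Q$. Comparing $f(z')$ and $f(z'')$ with $\hat Pf(z)$ gives
\begin{equation}\label{eq:triple}
\int\{f(z')-f(z'')\}^2\,\dif M\le4D(f).
\end{equation}
Pair each switch with a holding step from the same state. This is possible because $\eta\theta_s\le1/6$, and it yields
\begin{equation}\label{eq:switch}
\int(|g|+\lambda\one_C)\{f(x,1)-f(x,-1)\}^2\,\mu(\dif x)\le\frac2\eta D(f).
\end{equation}

\begin{lem}\label{lem:coreD}
Let $f$ be bounded, let $f_k:=\hat P^kf$, and let $m_k$ be the $\hat\mu$-average of $f_k$ over $\hat C$. For every $N\in\mathbb N$,
\[
\lambda\sum_{k=0}^{N-1}\int_{\hat C}(f_k-m_k)^2\,\dif\hat\mu\le500\big(\|f\|_2^2-\|f_{N+T}\|_2^2\big).
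\]
\end{lem}

\begin{proof}
Pair the first step of a path $\mathbf x\sim\frac\eta{2T}\Pi$ with the first step of the constant path at $x_0$, in the same copy. This is possible because $\Pi_0\le\mu(\cdot\cap C)$. Motion along paths is deterministic, so $f_{k+T-1}(\mathbf x,1,s)=f_k(x_T,s)$. Applying \eqref{eq:triple} to $f_{k+T-1}$ gives
\[
\frac\eta{2T}\sum_s\int\{f_k(x_T,s)-f_k(x_0,s)\}^2\,\dif\Pi\le4D(f_{k+T-1}).
\]
Write $m_{k,s}:=\mu_C(f_k(\cdot,s))$. By \eqref{eq:corePI} and \eqref{eq:switch} respectively,
\begin{gather*}
\lambda\sum_s\int_C\{f_k(\cdot,s)-m_{k,s}\}^2\,\dif\mu\le800\,D(f_{k+T-1}),\\
\lambda\mu(C)(m_{k,1}-m_{k,-1})^2\le200\,D(f_k).
\end{gather*}
Replacing $m_k$ by $(m_{k,1}+m_{k,-1})/2$ can only increase the integral in the statement. With \eqref{eq:base} we obtain
\[
\lambda\int_{\hat C}(f_k-m_k)^2\,\dif\hat\mu\le400\,D(f_{k+T-1})+50\,D(f_k).
\]
The sum over $k$ telescopes.
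\end{proof}

\subsection{Lyapunov meets the current}

We now kill the chain with probability $\lambda$ at each visit to $\hat C$; that is, we set
\[
P_\dagger f:=\hat P\big((1-\lambda\one_{\hat C})f\big).
\]
The killed chain is controlled by a bounded Lyapunov weight for the time-reversed dynamics, which records little more than the direction of travel.

\begin{lem}\label{lem:killed}
Let $u\ge0$ and $\varepsilon:=(\kappa(u)\wedge\lambda)/4>0$. For bounded $f$ and $N\in\mathbb N$,
\[
\|P_\dagger^Nf\|_2^2\le3e^{-\varepsilon N/600}\|f\|_2^2+6u\|f\|_\infty^2 .
\]
\end{lem}

\begin{proof}
Define $\omega(x,-1):=1$, $\omega(x,1):=2$ and, at path states, $\omega(\mathbf x,t,s):=\omega(x_0,s)+\lambda t$. Then $1\le\omega\le3$. Write $\|f\|_\omega^2:=\hat\mu(\omega f^2)$ and $f_\pm:=f(\cdot,\pm1)$. Since $\omega\ge1$,
\[
\|\hat Pf\|_\omega^2\le\|f\|_\omega^2+\int\{\omega(z)-\omega(z')\}f(z')^2\,\hat Q(\dif z,\dif z')-D(f).
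\]
The drift does not contribute to the integral. The other contributions are as follows.
\begin{itemize}
\item Switches into the copy $+1$ give at most $-2\eta\int_{C^\cp}gf_+^2\,\dif\mu$.
\item Switches into the copy $-1$ give at most $3\eta\lambda\int_Cf_-^2\,\dif\mu$, since $\theta_{-1}\le3\lambda\one_C$.
\item Steps into path states give $-\lambda$ times the $\hat\mu$-integral of $f^2$ over path states.
\item Final steps of paths give at most $\eta\lambda\int_C(f_+^2+f_-^2)\,\dif\mu$. Indeed, the weight drops by $\lambda(T-1)$, and $\Pi'_T\le2\mu(\cdot\cap C)$.
\end{itemize}
By \eqref{eq:base}, the two positive terms total at most $\frac\lambda{10}\int_{\hat C}f^2\,\dif\hat\mu$. By \eqref{eq:switch} and the inequality $f_+^2+f_-^2\le3f_+^2+2(f_+-f_-)^2$,
\[
2\eta\int_{C^\cp}gf_+^2\,\dif\mu+D(f)\ge\frac\eta4\int_{C^\cp}g(f_+^2+f_-^2)\,\dif\mu\ge\frac\eta2\int_{C^\cp\times\{-1,1\}}gf^2\,\dif\hat\mu.
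\]
Apply these estimates to $(1-\lambda\one_{\hat C})f$. This function agrees with $f$ outside $\hat C$, and its squared $\omega$-norm is at most $\|f\|_\omega^2-\lambda\int_{\hat C}f^2\,\dif\hat\mu$. We obtain
\[
\|P_\dagger f\|_\omega^2\le\|f\|_\omega^2-\frac1{200}\hat\mu(\hat gf^2),
\]
where $\hat g:=g$ on $C^\cp\times\{-1,1\}$ and $\hat g:=\lambda$ elsewhere.

By \eqref{eq:gtail}, $\hat\mu(\hat g<\varepsilon)\le2u$. Hence $\hat\mu(\hat gf^2)\ge\varepsilon(\|f\|_\omega^2/3-2u\|f\|_\infty^2)$, and
\[
\|P_\dagger f\|_\omega^2\le\Big(1-\frac\varepsilon{600}\Big)\|f\|_\omega^2+\frac\varepsilon{100}\,u\|f\|_\infty^2 .
\]
Iterate this, using that $P_\dagger$ does not increase the supremum norm.
\end{proof}

\subsection{Proofs of the main results}\label{subsec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
Keep the notation of Lemmas~\ref{lem:coreD} and~\ref{lem:killed}. Put $v_k:=\|f_k\|_2^2$, which is nonincreasing, and $N:=\lceil2400/\varepsilon\rceil$. Since $f_{k+1}=P_\dagger f_k+\lambda\hat P(\one_{\hat C}f_k)$, we have
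\[
f_N=P_\dagger^Nf+\sum_{k=0}^{N-1}M_kf_k,\qquad M_kh:=\lambda P_\dagger^{N-1-k}\hat P(\one_{\hat C}h).
\]
The kernels $M_k$ are nonnegative. The same identity for $f\equiv1$ shows that $\sum_kM_k1\le1$. Moreover $\hat\mu(M_kh)\le\lambda\hat\mu(\one_{\hat C}h)$ for $h\ge0$. Writing $f_k=m_k+(f_k-m_k)$ and using Cauchy--Schwarz, we find
\[
\sqrt{v_N}\le\|P_\dagger^Nf\|_2+\max_{k<N}|m_k|+\Big(\lambda\sum_{k=0}^{N-1}\int_{\hat C}(f_k-m_k)^2\,\dif\hat\mu\Big)^{1/2}.
\]
Since $\hat\mu(f_k)=0$, \eqref{eq:base} gives $m_k^2\le v_k\,\hat\mu(\hat C^\cp)/\hat\mu(\hat C)\le v_0/16$. Since $3e^{-4}\le1/16$, the two lemmas now yield
\[
\sqrt{v_{N+T}}\le\sqrt{v_N}\le\tfrac12\sqrt{v_0}+\sqrt{6u}\,\|f\|_\infty+\sqrt{500(v_0-v_{N+T})}.
\]
Suppose that $v_0\ge96u\|f\|_\infty^2$. Then the first two terms on the right total at most $\frac34\sqrt{v_0}$. As $\frac34+\sqrt{0.05}<\sqrt{1-10^{-4}}$, it follows that
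\[
v_{N+T}\le(1-10^{-4})\,v_0 .
\]
Repeat this over $2\cdot10^4$ consecutive blocks of length $N+T$, noting that $\|f_k\|_\infty\le\|f\|_\infty$. Either $v_k$ falls below $96u\|f\|_\infty^2$, and stays there, or it is reduced by a factor of at least $4$. Finally, $T\le1/\lambda$, so $N+T\le K/\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Part (a) is Proposition~\ref{prop:lower}. For (b), apply Proposition~\ref{prop:block} to the corresponding core of Proposition~\ref{prop:core}. Taking $u=0$, and using the density of bounded functions, gives the bound on $\trel$.

Now let $f\in\ELL_0(\hat\mu)$ with $\|f\|_\osc\le1$, so that $\|f\|_\infty\le1$. Put $u_l:=4^{-l}/96$. By Proposition~\ref{prop:block}, the squared norm passes from at most $4^{-(l-1)}$ to at most $4^{-l}$ in a number of steps bounded by
\[
\frac K{\kappa(u_l)\wedge\lambda_i}\le K\int_{u_l/4}^{u_l}\frac{\dif v}{v\,\{\kappa(v)\wedge\lambda_i\}}.
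\]
Sum over $1\le l\le\lceil\log_4(1/r)\rceil$. The intervals do not overlap and lie in $[r/1536,1]$, which proves \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
The lower bound is Proposition~\ref{prop:lower}. The upper bound is Theorem~\ref{thm:rates}(b), because $\kH(0)\le\kappa(0)\wedge\lambda_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Under (i), monotonicity of $\kappa$ gives $\lambda_2>0$. The integral in \eqref{eq:rate} is then in $\mathcal O(r^{-1/a})$, which gives (iii), and hence (ii).

Assume (ii). By Theorem~\ref{thm:rates}(a), $\gamma(\hat P,n)\ge u/28$ for every $n\le1/\{2\kappa(u)\}$. Every such $n$ is therefore in $\mathcal O(u^{-1/a})$, which is (i).
\end{proof}

\section{Examples and applications}\label{sec:examples}

In the first two subsections, $\mu$ has a density $\mu(x)\propto e^{-U(x)}$ on $\R^d$, where $U$ is smooth and $\nabla^2U\preceq L\,\mathrm{Id}$. The kernel $P$ is the lazy version of RWM with $\mathcal N(0,\sigma^2\mathrm{Id})$ increments and $\sigma^2=1/(Ld)$. Let $q_\tau$ be the $\mathcal N(0,\tau^2\mathrm{Id})$ density, and put
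\[
Q_\tau(\dif x,\dif y):=\{\mu(x)\wedge\mu(y)\}\,q_\tau(y-x)\,\dif x\,\dif y.
\]
Off the diagonal, $Q=Q_\sigma/2$.

We use the close coupling estimate of \cite{ALPW24}, whose proof is short. Keeping only increments $z$ with $\langle\nabla U(x),z\rangle\le0$ shows that the acceptance rate is everywhere at least $\frac12(1+L\sigma^2)^{-d/2}\ge0.3$. If $|x-y|\le\sigma/5$, the two proposal laws are within $0.1$ in total variation. A common proposal which is accepted from the point of higher density can also be accepted from the other. Allowing for laziness,
\begin{equation}\label{eq:close}
|x-y|\le\sigma/5\quad\Longrightarrow\quad\|P(x,\cdot)-P(y,\cdot)\|_{\mathrm{TV}}\le9/10.
\end{equation}

\subsection{Lifting the RWM on log-concave targets}

Let $\CP$ be the least constant such that $\var(f)\le\CP\,\mu(|\nabla f|^2)$ for all smooth $f$. It is finite when $U$ is convex, and $\CP\ge1/L$ by the Cram\'er--Rao inequality.

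\begin{thm}\label{thm:rwm}
If $U$ is convex, then
\[
\frac1{\Gap(P)}\asymp\CP Ld,\qquad\inf\big\{\trel(\hat P):\hat P\text{ a lift of }P\big\}\asymp\sqrt{\CP Ld}.
\]
\end{thm}

The lower bound on the gap comes from the method of \cite{ALPW22,ALPW24}; the new statement is the second one. In particular, if $U$ is $m$-strongly convex, then some lift of RWM has relaxation time at most $K\sqrt{Ld/m}$.

\begin{proof}
\emph{Step 1: gap and conductance.} By \cite{Led}, a log-concave measure satisfies $\mu^+(A)\ge c\,\CP^{-1/2}\{\mu(A)\wedge\mu(A^\cp)\}$, where $\mu^+$ denotes boundary measure. Lemma~\ref{lem:close} and \eqref{eq:close} then give $\kappa(0)\ge c\sigma/\sqrt{\CP}$.

Conversely, $\mu(x)\wedge\mu(x+z)\le\mu(x+tz)$ for $t\in[0,1]$. Integrating $\nabla f$ along segments gives $\mathcal E(P,f)\le\frac14\sigma^2\mu(|\nabla f|^2)$. With \eqref{eq:sandwich}, we obtain $\Gap(P)\asymp\sigma^2/\CP$ and $\kappa(0)\asymp\sigma/\sqrt{\CP}$.

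By Theorems~\ref{thm:relax} and~\ref{thm:rates}(b), it remains to prove that
\begin{equation}\label{eq:goal}
\kH(1/1600)\ge c\sigma/\sqrt{\CP}.
\end{equation}
Fix an admissible pair $(F,\rho)$ with $\var(F)>1/1600$.

\emph{Step 2: shorter steps.} We claim that $Q_\tau(\rho)\le16e\,Q(\rho)$ for $0<\tau\le\sigma$. Given $x$ and $y$, let
\[
z:=\frac{x+y}2+\Big(\sigma^2-\frac{\tau^2}4\Big)^{1/2}\xi,
\]
with $\xi$ standard Gaussian. With probability at least $1/4$, both $\langle\nabla U(\frac{x+y}2),\xi\rangle\le0$ and $|\xi|^2\le2d$. By convexity and the Hessian bound, this implies the event $\mathcal A:=\{U(z)\le U(x)\vee U(y)+1\}$. Hence
\[
\rho(x,y)\le4\,\Ebb\big[\{\rho(x,z)+\rho(y,z)\}\one_{\mathcal A}\big].
\]
On $\mathcal A$ we have $\mu(x)\wedge\mu(y)\le e\{\mu(x)\wedge\mu(z)\}$. If $y-x$ has density $q_\tau$, then $z-x$ has density $q_\sigma$. Integrating, and using the symmetry between $x$ and $y$, gives $Q_\tau(\rho)\le8e\,Q_\sigma(\rho)$, as claimed.

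\emph{Step 3: Hamiltonian steps.} Normalize $\min U=0$. Let $(x_t,v_t)$ solve $\dot x=v$, $\dot v=-\nabla U(x)$, with $(x_0,v_0)\sim\mu\otimes\mathcal N(0,\mathrm{Id})$; this is a stationary process. Put $B:=36\cdot1600$, $h:=\sigma/(2\sqrt B)$ and
\[
\mathcal G:=\{U(x_0)+|v_0|^2/2\le Bd\}.
\]
The event $\mathcal G$ is invariant under the flow. Convexity and integration by parts give $\mu(U)\le d$, so $\mathbb P(\mathcal G^\cp)\le3/(2B)$. We claim that
\begin{equation}\label{eq:hamstep}
\Ebb[\rho(x_0,x_\tau)\one_{\mathcal G}]\le KQ(\rho),\qquad0<\tau\le h.
\end{equation}
The map $(x_0,v_0)\mapsto(x_\tau,-v_\tau)$ preserves both the initial law and $\mathcal G$, and it exchanges $x_0$ and $x_\tau$. At the cost of a factor $2$, we may therefore replace $\mathcal G$ by $\mathcal G':=\mathcal G\cap\{U(x_\tau)\le U(x_0)\}$.

On $\mathcal G$ we have $|\nabla U(x_t)|^2\le2LU(x_t)\le2B/\sigma^2$ for all $t$. The point $y:=x_0+\tau v_0$ thus satisfies
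\[
|y-x_\tau|\le\frac\sigma{4\sqrt{2B}}\le\frac\sigma5,\qquad U(y)\le U(x_\tau)+1.
\]
On $\mathcal G'$ it follows that $U(y)\le U(x_0)+1$. The law of $(x_0,y)$ restricted to $\mathcal G'$ is therefore at most $eQ_\tau$, and that of $y$ is at most $e\mu$.

Put $b(x):=\int\rho(x,z)P(x,\dif z)$, so that $\mu(b)=Q(\rho)$. By \eqref{eq:close}, $P(y,\cdot)$ and $P(x_\tau,\cdot)$ have a common part of mass at least $1/10$. Integrating the triangle inequality against it gives $\rho(y,x_\tau)\le10\{b(y)+b(x_\tau)\}$. Hence
\[
\Ebb[\rho(x_0,x_\tau)\one_{\mathcal G'}]\le eQ_\tau(\rho)+10(e+1)Q(\rho),
\]
and Step 2 gives \eqref{eq:hamstep}.

\emph{Step 4: conclusion.} Divide any time $t\le2\sqrt{\CP}$ into $\lceil2\sqrt{\CP}/h\rceil$ equal pieces. Apply Lemma~\ref{lem:ballistic} to the coordinates of $F$, and then \eqref{eq:hamstep} to each piece:
\[
\var(F)\le12\sup_{t\le2\sqrt{\CP}}\Ebb|F(x_0)-F(x_t)|^2\le\frac{18}B+K\frac{\sqrt{\CP}}\sigma\,Q(\rho).
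\]
Since $18/B<\var(F)/2$, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Heavy tails and sticky chains}

\begin{prop}\label{prop:heavy}
Let $\mu(x)\propto(1+|x|^2)^{-(d+a)/2}$ with $a>0$, and take $L=d+a$. Then $\gamma(P,n)\in\Omega(n^{-a/2})$. Every lift has $\gamma(\hat P,n)\in\Omega(n^{-a})$, and some two-copy lift has $\gamma(\hat P,n)\in\mathcal O(n^{-a})$.
\end{prop}

\begin{proof}
The measure $\mu$ is $(-1/a)$-concave in the sense of Borell. By \cite{Bob}, $\mu^+(A)$ is at least a constant multiple of $\{\mu(A)\wedge\mu(A^\cp)\}^{1+1/a}$. Lemma~\ref{lem:close} and \eqref{eq:close} give $\kappa(u)\in\Omega(u^{1/a})$, so Corollary~\ref{cor:poly} applies.

For $A=\{|x|>R\}$, the mass $\mu(A)$ is of order $R^{-a}$. The density of $|x|$ beyond $R$ is in $\mathcal O(R^{-a-1})$, and increments have finite mean length, so $Q(A\times A^\cp)\in\mathcal O(R^{-a-1})$. Thus $\kappa(u)\in\mathcal O(u^{1/a})$, and Theorem~\ref{thm:rates}(a) gives the lower bound for lifts.

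Finally, $f_R(x):=1\wedge(|x|/R-1)_+$ has variance of order $R^{-a}$, and $\mathcal E(P,f_R)\in\mathcal O(R^{-a-2})$. Jensen's inequality for its spectral measure gives
\[
\var(P^nf_R)\ge\var(f_R)\{1-\mathcal E(P,f_R)/\var(f_R)\}^{2n}.
\]
Take $R=\sqrt n$.
\end{proof}

\begin{rem}
Lifting does not help with sticking. Consider the independence sampler with importance weight $w$. From $A=\{w>t\}$, the probability of moving to $A^\cp$ is at most $1/t$. Applying the proof of Proposition~\ref{prop:lower} to $\one_A$ shows that every lift has $\gamma(\hat P,n)\ge c\,\mu(w>4n)$ for large $n$. When this tail is polynomial, the sampler itself already achieves that order \cite{ALPW21}.
\end{rem}

\subsection{A chain which cannot be accelerated}

In Theorem~\ref{thm:rwm}, $\kH(0)$ lies at the upper end of \eqref{eq:sandwich}. It can also lie at the lower end, so $\kH(0)$ cannot be replaced by $\kappa(0)$ in Theorem~\ref{thm:relax}. The example adapts the integrality gap instances of \cite{KV,DKSV}.

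\begin{prop}\label{prop:cube}
For every $\epsilon\in(0,1/4]$ there is a lazy reversible chain on a finite set with $\kappa(0)\ge c\sqrt\epsilon$ and $\Gap(P)\ge\epsilon$, all of whose lifts satisfy $\trel(\hat P)\ge1/(16\epsilon)$.
\end{prop}

\begin{proof}
Let $N$ be a large prime. On $\{-1,1\}^N$, let $W$ flip each coordinate independently with probability $\epsilon$, and let $S$ be the cyclic shift. Let $P$ be the projection of $(\mathrm{Id}+W)/2$ to the orbits of $S$. Its gap is at least $\epsilon$, the gap before projection.

\emph{The Hilbertian conductance.} Let $\rho(x,y)$ be the least fraction of coordinates on which $x$ differs from a shift of $y$. This is a metric on orbits, and $Q(\rho)\le\epsilon/2$. Define
\[
F(x):=N^{-1/2}\sum_{k=0}^{N-1}\big(S^kx/\sqrt N\big)^{\otimes4}.
\]
Then
\[
\langle F(x),F(y)\rangle=\sum_{k=0}^{N-1}\big(\langle x,S^ky\rangle/N\big)^4\ge\{1-2\rho(x,y)\}^4\ge1-8\rho(x,y).
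\]
With $\zeta:=|F|^2-1\ge0$, this gives $|F(x)-F(y)|^2\le16\rho(x,y)+\zeta(x)+\zeta(y)$.

For $k\ne0$, the products $x_ix_{i+k}$ are $4$-wise independent signs, because $N$ is prime. Thus $\Ebb\langle x,S^kx\rangle^4\le3N^2$, and $\mu(\zeta)\le3/N$. The same computation with independent $x$ and $y$ gives $|\mu(F)|^2\le3/N$, so $\var(F)\ge1-3/N$.

For large $N$, Lemma~\ref{lem:minty} provides $\tilde F$ such that $(\tilde F/4,\rho)$ is admissible and $\var(\tilde F)\ge1/2$. Hence $\kH(0)\le8\epsilon$, and Proposition~\ref{prop:lower} gives the bound on $\trel$.

\emph{The conductance.} Let $A$ be shift-invariant with mass $p\le1/2$, so that $Q(A\times A^\cp)=(p-\langle\one_A,W\one_A\rangle)/2$. If $p\le2^{-1/\epsilon}$, hypercontractivity \cite{OD} gives $\langle\one_A,W\one_A\rangle\le p^{1/(1-\epsilon)}\le p/2$.

For larger $p$ we use the Majority is Stablest theorem \cite[Theorem~4.4]{MOO}. Let $G,G'$ be standard Gaussians with correlation $1-2\epsilon$, and let $t\ge0$ satisfy $\mathbb P(G>t)=p$. The theorem states that for each $\delta>0$ there are $l$ and $\tau>0$, depending only on $\delta$ and $\epsilon$, such that
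\[
\langle\one_A,W\one_A\rangle\le\mathbb P(G>t,G'>t)+\delta
\]
whenever all influences of $\one_A$ of degree at most $l$ are at most $\tau$. These influences sum to at most $l$, and they are equal by shift invariance. The bound therefore holds for all our sets once $N\ge l/\tau$.

Write $G'=(1-2\epsilon)G+2\sqrt{\epsilon(1-\epsilon)}\,G''$, with $G''$ standard Gaussian and independent of $G$. Since the Gaussian hazard rate is increasing,
\[
\mathbb P(G>t,G'\le t)\ge\mathbb P(t<G\le t+\sqrt\epsilon)\,\mathbb P(G''\le-1)\ge c\sqrt\epsilon\,p.
\]
Taking $\delta$ small compared with $\sqrt\epsilon\,2^{-1/\epsilon}$ gives $\kappa(0)\ge c\sqrt\epsilon$.
\end{proof}

\appendix

\section{Miscellaneous results and proofs}

The first lemma is a variant of Minty's extension theorem for H\"older maps into Hilbert space \cite{Min}.

\begin{lem}\label{lem:minty}
Let $\rho$ be a pseudometric on a set $\mathsf X$, let $F:\mathsf X\to\R^m$ be bounded, and let $\zeta:\mathsf X\to[0,\infty)$ satisfy $|F(x)-F(y)|^2\le\rho(x,y)+\zeta(x)+\zeta(y)$ for all $x,y$. Let $\tilde F(x)$ minimize
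\[
\Lambda_x(z):=\sup_y\big\{|z-F(y)|^2-\rho(x,y)-2\zeta(y)\big\}
\]
over $z$ in the closed convex hull of $F(\mathsf X)$. Then $|\tilde F(x)-\tilde F(y)|^2\le\rho(x,y)$ and $|\tilde F-F|^2\le3\zeta$.
\end{lem}

\begin{proof}
The function $z\mapsto\Lambda_x(z)-|z|^2$ is finite and convex. The minimizer is therefore unique, and $\Lambda_x(z)\ge\Lambda_x(\tilde F(x))+|z-\tilde F(x)|^2$ on the hull. Take $z=\tilde F(y)$, and add the same inequality with $x$ and $y$ exchanged. Since $|\Lambda_x-\Lambda_y|\le\rho(x,y)$, the first claim follows. The second follows from
\[
|\tilde F(x)-F(x)|^2-2\zeta(x)\le\Lambda_x(\tilde F(x))\le\Lambda_x(F(x))\le\zeta(x).\qedhere
\]
\end{proof}

The next lemma is the familiar removal of sparse cuts from expander decompositions.

\begin{lem}\label{lem:prune}
Let $H$ be a symmetric measure on $\E^2$ with marginals at most $\mu$, and let $h\in(0,1]$. Suppose that $H(A\times A^\cp)\ge h\mu(A)\mu(A^\cp)$ whenever $\mu(A)\mu(A^\cp)>1/200$. Then there is a set $C$ with $\mu(C^\cp)\le1/100$ such that
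\[
\frac{h^2}{64}\int_C\{f-\mu_C(f)\}^2\,\dif\mu\le\int_{C\times C}\{f(x)-f(y)\}^2\,\dif H,\qquad f\in\ELL(\mu).
\]
\end{lem}

\begin{proof}
Call $B$ \emph{sparse} if $\mu(B)\le2/3$ and $H(B\times B^\cp)\le h\mu(B)/4$. By hypothesis, a sparse set has $\mu(B)\le1/100$. The empty set is sparse, and so is any increasing countable union of sparse sets. By exhaustion, some sparse $B$ is maximal up to null sets. Put $C:=B^\cp$.

Let $A\subset C$ with $0<\mu(A)\le\mu(C)/2$. Then $H(A\times(C\setminus A))>h\mu(A)/4$, since otherwise $B\cup A$ would be sparse. Consider the $\mu_C$-reversible kernel on $C$ whose flow off the diagonal is $H/\mu(C)$. It has conductance at least $h/4$, and hence gap at least $h^2/128$ by \cite{LS}. This is the claim.
\end{proof}

The following argument is standard \cite{ALPW22,ALPW24}.

\begin{lem}\label{lem:close}
Let $\mu$ have a positive density on $\R^d$, and suppose that $\mu^+(A)\ge I(\mu(A)\wedge\mu(A^\cp))$ for all $A$, with $I$ continuous and increasing. If \eqref{eq:close} holds, then with $p:=\mu(A)\wedge\mu(A^\cp)$,
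\[
Q(A\times A^\cp)\ge\frac1{40}\min\Big\{p,\frac\sigma5I(p/2)\Big\}.
\]
\end{lem}

\begin{proof}
Let $S_1\subset A$ and $S_2\subset A^\cp$ consist of the points from which the chain crosses to the other side with probability less than $1/20$. Let $S_3$ be the rest of the space. If $\mu(S_1)\le\mu(A)/2$ or $\mu(S_2)\le\mu(A^\cp)/2$, then $Q(A\times A^\cp)\ge p/40$.

Otherwise both sets have mass at least $p/2$, and by \eqref{eq:close} they are at distance at least $\sigma/5$. The three-set form of the isoperimetric inequality \cite[Section~3]{ALPW24} gives $\mu(S_3)\ge\frac\sigma5I(p/2)$. Finally, $2Q(A\times A^\cp)\ge\mu(S_3)/20$.
\end{proof}

The last lemma uses a test function from $\ELL$ hypocoercivity \cite{DMS,CLW}.

\begin{lem}\label{lem:ballistic}
In the setting of Theorem~\ref{thm:rwm}, let $(x_t,v_t)$ be the stationary Hamiltonian flow and $t_*:=2\sqrt{\CP}$. Then for $f\in\ELL(\mu)$,
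\[
\var(f)\le\frac{12}{t_*}\int_0^{t_*}\Ebb\{f(x_t)-f(x_0)\}^2\,\dif t.
\]
\end{lem}

\begin{proof}
Let $\mathcal Lg:=\operatorname{tr}\nabla^2g-\langle\nabla U,\nabla g\rangle$. This operator is essentially self-adjoint on $C_c^\infty(\R^d)$ \cite[Section~3.2]{BGL}, and its kernel consists of the constants. Functions $f=-\mathcal Lg$ with $g\in C_c^\infty$ are therefore dense in $\ELL_0(\mu)$, and it suffices to treat these.

Put $\Psi_t:=\langle v_t,\nabla g(x_t)\rangle$. Its time derivative is
\[
\dot\Psi_t=\langle v_t,\nabla^2g(x_t)v_t\rangle-\langle\nabla U(x_t),\nabla g(x_t)\rangle,
\]
so $\Ebb[\dot\Psi_t\mid x_t]=-f(x_t)$. Bochner's identity and convexity give $\mu(\|\nabla^2g\|_{\mathrm{HS}}^2)\le\|f\|_2^2$. Hence
\[
\Ebb\dot\Psi_t^2=\|f\|_2^2+2\mu(\|\nabla^2g\|_{\mathrm{HS}}^2)\le3\|f\|_2^2 .
\]
The Poincar\'e inequality gives $\Ebb\Psi_t^2=\langle f,g\rangle\le\CP\|f\|_2^2$. Since $\Ebb[f(x_0)\Psi_0]=0$,
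\begin{align*}
\sqrt{\CP}\,\|f\|_2^2&\ge-\Ebb[f(x_0)\Psi_{t_*}]=t_*\|f\|_2^2+\int_0^{t_*}\Ebb\big[\{f(x_t)-f(x_0)\}\dot\Psi_t\big]\,\dif t\\
&\ge t_*\|f\|_2^2-\sqrt3\,\|f\|_2\int_0^{t_*}\big(\Ebb\{f(x_t)-f(x_0)\}^2\big)^{1/2}\,\dif t.
\end{align*}
Rearrange and apply Cauchy--Schwarz.
\end{proof}

\end{document}
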